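\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bg}{\mathbf{g}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
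\setenumerate[1]{label={\alph*)}}

\title{Arc Spaces and the Symplectic Affine Vertex Algebras of Level $-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $n\geq 2$ the simple affine vertex algebra $L_{-1/2}(\mathfrak{sp}_{2n})$ is classically free if and only if $n\geq 3$. For $n\geq 3$ we also prove classical freeness of the simple affine vertex superalgebras of $\mathfrak{osp}(N|2n)$ at the corresponding level, for every $N$. The proof compares the infinite rank case with arcs on a Veronese cone, and passes to finite rank by a depth estimate.
\end{abstract}

\maketitle

\section{Introduction}

\begin{nolabel}
Let $L$ be a vertex algebra, $R_L$ its $C_2$-algebra and $\gr L$ its associated graded for Li's filtration. There is a canonical surjection $JR_L\to\gr L$ from the arc algebra of $R_L$ \cite{Li}, and $L$ is called \emph{classically free} if it is an isomorphism \cite{AvEH,vEH}. This says that every relation in $\gr L$ comes from differentiating relations in $R_L$. Deciding which simple affine vertex algebras $L_k(\g)$ have this property is an open problem.

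Classical freeness holds at positive integer levels for $\mathfrak{sl}_2$ \cite{vEH} and $\mathfrak{sp}_{2n}$ \cite{LS}, and at level one for $\mathfrak{sl}_n$ \cite{Ka}. At the boundary admissible levels $-h^\vee+h^\vee/u$ it holds for $\mathfrak{sl}_2$ \cite{AD}, but it can fail for $\mathfrak{sl}_n$ \cite{counter}.

The work closest to ours is that of Linshaw and Song \cite{LS} and of Creutzig, Linshaw and Song \cite{CLS}. They treat symplectic and orthosymplectic affine algebras which are Howe dual to a symplectic group inside a free field algebra. Their method rests on the fact that the relevant invariants of arc spaces are differentially generated by the currents. For an orthogonal dual group this fact fails in the very first case, $O_1=\{\pm1\}$, where $a\,\partial b-b\,\partial a$ is an additional invariant.

We consider this case. Let $V$ be a superspace of dimension $(2n|N)$ with a nondegenerate even super skew-symmetric form. Let $\CS(V)$ be the vertex superalgebra of $n$ $\beta\gamma$-systems and $N$ free fermions that it generates, and let $\CS^+(V)$ be the subalgebra fixed by $-1\in GL(V)$. This is the simple affine vertex superalgebra of $\mathfrak{osp}(N|2n)$ whose level on $\mathfrak{sp}_{2n}$ is $-1/2$. For $N=0$ it is $L_{-1/2}(\mathfrak{sp}_{2n})$ \cite{FF}.
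\end{nolabel}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $n\geq 3$ then $\CS^+(V)$ is classically free for every $N\geq 0$. In particular $L_{-1/2}(\mathfrak{sp}_{2n})$ is classically free for $n\geq 3$.
\item The vertex algebra $L_{-1/2}(\mathfrak{sp}_4)$ is not classically free.
\end{enumerate}
\end{thm}

The level $-1/2$ is admissible, but is neither integral nor of the form $-h^\vee+h^\vee/u$. The dependence on the rank is opposite to that found by Li and Milas for the principal subspace of $L_{-1/2}(\mathfrak{sp}_{2n})$, which is not classically free for $n\geq4$ \cite{LM}.

\begin{nolabel}
Here is the origin of the threshold $n=3$. The dual of the degree $d$ part of a quadratic arc algebra is a reflexive module over the ring of symmetric polynomials in $d$ variables. We show that in infinite rank our modules are free and that their characters add up to the character of $\CS^+$. Derived specialisation to rank $n$ turns each of them into a complex of free modules. This complex resolves a module which, at every prime, is either free or of depth at least $n-1$. These modules account for the character of $\CS^+(V)$, while their reflexive hulls account for that of the arc algebra. For $n\geq3$ the two agree. For $n=2$ they differ when $d=5$.
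\end{nolabel}

\begin{nolabel}
We use the following tools.
\begin{enumerate}
\item The description of dual spaces by symmetric polynomials, and the filtration in Section \ref{sec:arcs}, are due to Feigin and Stoyanovsky \cite{FS}. As in \cite{vEH}, classical freeness is decided by comparing Hilbert series. The shape of formula \eqref{eq:stable} is that of E.~Feigin's formula for basic modules \cite{Fe}.
\item The Hilbert series in Section \ref{sec:veronese} are close to those in \cite{BPT} and \cite{DFMM}. We prove the versions we need, since the choice of monomial order matters.
\item The main new step, in Section \ref{sec:twist}, multiplies the coefficient of a Brauer diagram by $z_a-z_b$ for each of its edges. This exchanges a symplectic form for an orthogonal one. A similar shift of degree by the number of contractions appears for characters in \cite{SZ}.
\item We use the tensor representations of $Sp_\infty$ \cite{DPS,SS}, the homology of Littlewood complexes \cite{SSW}, and the acyclicity lemma \cite{PS}.
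\end{enumerate}
\end{nolabel}

\begin{nolabel}
We do not settle the problem for the dual groups $O_k$ with $k\geq2$, and in particular we prove nothing about $L_k(\mathfrak{so}_N)$. Nor do we treat $\CS^+(V)$ for $n\leq1$, or for $n=2$ and $N\geq1$.
\end{nolabel}

\section{Free Fields}\label{sec:free}

\begin{nolabel}
We work over $\C$, with the sign rule for superspaces. For a supercommutative algebra $A=\Sym(X)/(I)$, the arc algebra $JA$ is generated by the coefficients of series $x(t)=\sum_{j\geq0}x_jt^j$, linear in $x\in X$, subject to the condition that these series satisfy the relations $I$. If $I$ is homogeneous then $JA$ is bigraded. We give $x_j$ \emph{degree} $1$ and \emph{order} $j$, and define \emph{weight} as degree plus order.

The algebra $\CS(V)$ is freely generated by fields $a\in V$ of weight $1/2$ with $a(z)b(w)\sim\omega(a,b)/(z-w)$, where $\omega$ is the form on $V$. Its weight one space is $\g=\Sym^2V$. We view $\Sym^2\g$ inside $V^{\otimes4}$, and let $W\subset\Sym^2\g$ consist of the tensors killed by total symmetrisation and by every contraction with $\omega$. Put
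\[
R(V)=\Sym(\g)/(W).
\]
\end{nolabel}

\begin{lem}\label{lem:surj}
Let $n\geq2$ and $L=\CS^+(V)$. There is a surjection $R(V)\to R_L$, and hence there are weight preserving surjections
\begin{equation}\label{eq:surj}
JR(V)\to JR_L\to\gr L.
\end{equation}
If $N=0$ then $R(V)=R_L$.
\end{lem}

\begin{proof}
Let $L'\subset L$ be generated by $\g$. Choose a symplectic plane $U=\langle\beta,\gamma\rangle\subset V_{\bar0}$. By \cite{FF} the algebra $\CS^+(U)$ is generated by its currents, so it lies in $L'$. Hence $L'$ is stable under the translation operator of $\CS(U)$, as well as that of $\CS(V)$. Applying these to $:\!\beta b\!:$ and $:\!\gamma b\!:$ shows that $L'$ contains $:\!\partial^iu\,\partial^jb\!:$ for all $u\in U$ and $b\in U^\perp$. For $a\in U^\perp$, the zero mode of $:\!a\gamma\!:$ sends $:\!\partial^i\beta\,\partial^jb\!:$ to a nonzero multiple of $:\!\partial^ia\,\partial^jb\!:$ plus an element of $\CS^+(U)$. So $L'$ contains all quadratic fields, and $L'=L$ by Wick's theorem.

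By the same theorem, $(:\!ab\!:)_{(-1)}(:\!ce\!:)$ is $:\!abce\!:$ plus terms that factor through contractions of $a\otimes b\otimes c\otimes e$. Thus $W$ maps to zero in $R_L$.

If $N=0$, the maximal ideal of the universal affine vertex algebra of level $-1/2$ is generated by one singular vector, of conformal weight two and highest weight $2\varpi_2$ \cite{KW,Ad}. The $\g$-module it generates maps onto $W$. So the image of the maximal ideal in $\Sym(\g)$ is $(W)$.
\end{proof}

\section{Arc Algebras and Symmetric Polynomials}\label{sec:arcs}

\begin{nolabel}
Fix $d\geq0$. Put $P=\C[z_1,\dots,z_d]$, $\La=P^{S_d}$ and $\Delta=\prod_{a<b}(z_a-z_b)$, and write $(q)_d=\prod_{j=1}^d(1-q^j)$. Let $E$ be a finite dimensional $S_d$-module, and let $E'$ be a subspace fixed pointwise by $(12)$ and stable under permutations of $3,\dots,d$. Define graded $\La$-modules
\begin{align*}
F(E,E')&=\{f\in(E^*\otimes P)^{S_d}\mid f \text{ annihilates } E' \text{ when } z_1=z_2\},\\
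M(E,E')&=\{g\in(E\otimes P)^{S_d}\mid g \text{ takes values in } E' \text{ when } z_1=z_2\}.
\end{align*}
For $d\leq1$ the conditions are void.

If $A=\Sym(X)/(I)$ with $I\subset\Sym^2X$, then $\varphi\mapsto\varphi(x^1(z_1)\cdots x^d(z_d))$ identifies the graded dual of the degree $d$ part of $JA$ with
\begin{equation}\label{eq:model}
(JA)_d^*=F(X^{\otimes d},I\otimes X^{\otimes d-2}).
\end{equation}
Order corresponds to degree in the $z_a$. Imposing further homogeneous relations on $A$ cuts out a $\La$-submodule. The symbol $\Hilb$ denotes the Hilbert series in $q$ for this grading.
\end{nolabel}

\begin{lem}\label{lem:dual}
The pairing $(f,g)\mapsto\langle f,g\rangle/\Delta^2$ identifies each of $F(E,E')$ and $M(E,E')$ with the $\La$-dual of the other.
\end{lem}

\begin{proof}
The polynomial $\langle f,g\rangle$ is symmetric and vanishes for $z_1=z_2$, so it is divisible by $\Delta^2$. Each module is the kernel of a map from a free $\La$-module to a sum of copies of $P/(z_1-z_2)$. The only associated prime of the latter has height one, so both modules are reflexive. It therefore suffices to check that the pairing is perfect in codimension one.

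This is clear away from the discriminant. Near a general point of the discriminant put $u=z_1-z_2$ and write $E=E'\oplus E''\oplus E^-$, where $(12)$ acts by $1$ on $E'\oplus E''$ and by $-1$ on $E^-$. \'Etale locally the two modules are freely generated by
\[
u^2(E')^*\oplus(E'')^*\oplus u(E^-)^*\qquad\text{and}\qquad E'\oplus u^2E''\oplus uE^-,
\]
and $\Delta^2$ is $u^2$ times a unit.
\end{proof}

\begin{nolabel}
Let $G$ be a graph on a finite ordered set, with loops allowed. For a vector $\mathbf n=(n_\alpha)$ of nonnegative integers put
\[
e_G(\mathbf n)=\sum_{\substack{\alpha<\beta\\ \{\alpha,\beta\}\in G}}n_\alpha n_\beta+\sum_{\{\alpha,\alpha\}\in G}n_\alpha(n_\alpha-1),
\qquad
Z_{G,d}(q)=\sum_{|\mathbf n|=d}\frac{q^{e_G(\mathbf n)}}{\prod_\alpha(q)_{n_\alpha}}.
\]
Let $G^c$ be the complementary graph, loops included. We have $e_G+e_{G^c}+\sum_{\alpha<\beta}n_\alpha n_\beta=d(d-1)$, and the $q$-multinomial coefficient is palindromic of degree $\sum_{\alpha<\beta}n_\alpha n_\beta$. So the polynomials $h_G=(q)_dZ_{G,d}$ satisfy
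\begin{equation}\label{eq:compl}
h_{G^c}(q)=q^{d(d-1)}h_G(q^{-1}).
\end{equation}
\end{nolabel}

\begin{lem}\label{lem:gordon}
Let $A$ be the quotient of a polynomial ring in even variables $x_\alpha$ by a homogeneous ideal, and fix a monomial order. Let $G$ be a graph on a subset of the variables. Assume that each variable outside this subset, and each product $x_\alpha x_\beta$ with $\{\alpha,\beta\}\in G$, is the leading monomial of an element of the ideal. Then $\Hilb(JA)_d\leq Z_{G,d}$ coefficientwise. If equality holds then $(JA)_d^*$ is free over $\La$.
\end{lem}

\begin{proof}
A functional $\varphi$ is determined by its components
\[
f_{\mathbf n}=\varphi(x_{\alpha_1}(z_1)\cdots x_{\alpha_d}(z_d))\in P^{\prod S_{n_\alpha}},
\]
one for each monomial $x^{\mathbf n}=x_{\alpha_1}\cdots x_{\alpha_d}$. Filter $(JA)_d^*$ by the smallest monomial whose component is nonzero, and call that component the first component.

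Suppose $f_{\mathbf n}$ is a first component. If $x^{\mathbf n}$ involved a variable outside $G$, a linear relation would express $f_{\mathbf n}$ through smaller components, which vanish. So it does not. In the same way $f_{\mathbf n}$ vanishes on $z_a=z_b$ whenever $\{\alpha_a,\alpha_b\}\in G$, and by symmetry it vanishes there to second order if $\alpha_a=\alpha_b$. Thus $f_{\mathbf n}$ lies in a principal ideal of $P^{\prod S_{n_\alpha}}$ generated in degree $e_G(\mathbf n)$. This gives the bound. In case of equality the graded pieces are these full principal ideals, which are free over $\La$.
\end{proof}

\section{Arcs on the Veronese Cone}\label{sec:veronese}

\begin{nolabel}
Let $Y$ have basis $y_1,\dots,y_D$ and put $x_{ij}=y_iy_j\in\Sym^2Y$ for $i\leq j$. We have $\Sym^2\Sym^2Y=\Sym^4Y\oplus S_{(2,2)}Y$. Set
\[
\CB=J\bigl(\Sym(\Sym^2Y)/(\Sym^4Y)\bigr),\qquad \CA=J\bigl(\Sym(\Sym^2Y)/(S_{(2,2)}Y)\bigr).
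\]
So $\CA$ is the arc algebra of the even part of $\Sym Y$. Let $G$ be the graph in which $(i,j)$ and $(i',j')$ are adjacent when one of the intervals $[i,j]$, $[i',j']$ contains the other. Every vertex has a loop.
\end{nolabel}

\begin{prop}\label{prop:ver}
We have $\Hilb\CB_d=Z_{G,d}$ and $\Hilb\CA_d=Z_{G^c,d}$.
\end{prop}

\begin{proof}
The relations of $\CB$ are $x_{ab}x_{ce}+x_{ac}x_{be}+x_{ae}x_{bc}$ for $a\leq b\leq c\leq e$. In a monomial order refining the weighting $x_{ij}\mapsto(j-i)^2$, the nested product $x_{ae}x_{bc}$ is the leading monomial. Lemma \ref{lem:gordon} gives $\Hilb\CB_d\leq Z_{G,d}$.

For the lower bound take series $\xi_i(t)$, $\eta_i(t)$ whose coefficients freely generate an exterior algebra. Let $\CB_\square$ be the subalgebra generated by the coefficients of all $w_{ij}=\xi_i\eta_j$. These satisfy $w_{ij}w_{i'j'}=-w_{ij'}w_{i'j}$. So the proof of Lemma \ref{lem:gordon} applies to $\CB_\square$, with the same weighting and with the graph $G_\square$ that joins $(i,j)$ to $(i',j')$ when $i\leq i'$ and $j\geq j'$.

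We claim that the resulting bound is attained. Fix the degrees $\mu_i$ in the $\xi_i$ and $\nu_j$ in the $\eta_j$, each with sum $d$. Functionals on this part of the exterior algebra are polynomials in $P\otimes P$ that are alternating under $S_\mu\times S_\nu$. Restricting to $\CB_\square$ amounts to restricting them to the union of the graphs of all permutations. That union has coordinate ring $P\otimes_\La P$, since this ring is free over $\La$ and generically reduced. Hence this part of $\CB_\square$ has Hilbert series
\[
q^{\sum\binom{\mu_i}2+\sum\binom{\nu_j}2}\frac{(q)_d}{\prod(q)_{\mu_i}\prod(q)_{\nu_j}}.
\]
Decomposing the length generating function of $S_d$ over the double cosets of $S_\mu$ and $S_\nu$ gives
\[
\frac{(q)_d}{\prod(q)_{\mu_i}\prod(q)_{\nu_j}}=\sum_{\mathbf n}\frac{q^{\sum_{i<i',\,j>j'}n_{ij}n_{i'j'}}}{\prod(q)_{n_{ij}}},
\]
where $\mathbf n$ runs over matrices with row sums $\mu$ and column sums $\nu$. The two exponents add up to $e_{G_\square}(\mathbf n)$, which proves the claim. In particular every first component allowed in Lemma \ref{lem:gordon} occurs for some functional on $\CB_\square$.

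Let $\CB_\triangle\subset\CB_\square$ be generated by the $w_{ij}$ with $i\leq j$. If the first component of a functional is indexed by a monomial in these variables, then its restriction to $\CB_\triangle$ has the same first component. So $\Hilb(\CB_\triangle)_d\geq Z_{G,d}$.

Now $x_{ij}\mapsto\xi_i\eta_j+\xi_j\eta_i$ defines a homomorphism on $\CB$. Grade the exterior algebra by giving $\xi_i$ degree $-i$ and $\eta_j$ degree $0$. The top components of elements of the image span an algebra with the same Hilbert series as the image, and this algebra contains $\CB_\triangle$. Therefore $\Hilb\CB_d=Z_{G,d}$, and $\CB_d^*$ is free.

The annihilator of $S_{(2,2)}Y$ in $\Sym^2\Sym^2Y^*$ is $\Sym^4Y^*$. By \eqref{eq:model} and Lemma \ref{lem:dual}, $\CA_d^*$ is the $\La$-dual of the module $\CB_d^*$ for $Y^*$, shifted in degree by $d(d-1)$. The second formula follows from \eqref{eq:compl}.
\end{proof}

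\begin{nolabel}
Now let $Y=\C^m\oplus\C^r$ with $r\geq2$, and let $K\in\Sym^2\C^r$ be nondegenerate. Write $K(t)=\sum K_jt^j$ and put $\bar\CA=\CA/(K_0,K_1,\dots)$.
\end{nolabel}

\begin{prop}\label{prop:regular}
The algebra $\CA$ is free over $\C[K_0,K_1,\dots]$, and each $\bar\CA_d^*$ is free over $\La$.
\end{prop}

\begin{proof}
Choose the basis of $Y$ so that $K$ is $x_{1D}$ plus terms involving neither $y_1$ nor $y_D$. Weight $x_{ij}$ by $-(j-i)^2$ plus a large multiple of its degree in $y_1$. Then $x_{1D}$ is the leading term of $K$. Every non-nested product is congruent modulo $S_{(2,2)}Y$ to the nested product with the same indices, and has larger weight. So Lemma \ref{lem:gordon} gives $\Hilb\bar\CA_d\leq Z_{G',d}$, where $G'$ is $G^c$ with the vertex $(1,D)$ removed.

That vertex is isolated in $G^c$. Lifts of a basis of $\bar\CA$ generate $\CA$ over $\C[K_0,K_1,\dots]$. Hence
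\[
\sum_d v^d\Hilb\CA_d\ \leq\ \frac{\sum_dv^d\Hilb\bar\CA_d}{\prod_{j\geq0}(1-vq^j)}\ \leq\ \frac{\sum_dv^dZ_{G',d}}{\prod_{j\geq0}(1-vq^j)}=\sum_dv^dZ_{G^c,d}.
\]
The outer terms agree by Proposition \ref{prop:ver}. Equality in the first step is the first assertion. Equality in the second step gives the second assertion, by Lemma \ref{lem:gordon}.
\end{proof}

\section{The Infinite Rank Case}\label{sec:twist}

\begin{nolabel}
Let $\bV=\bigcup_n\C^{2n}$ be the defining representation of $Sp_\infty$, and let $\CC$ be the category of subquotients of finite sums of its tensor powers. We use the following facts from \cite{DPS} and \cite[Section 4]{SS}.
\begin{enumerate}
\item Objects of $\CC$ have finite length. The simple objects are the traceless parts $S_{[\la]}$ of the Schur functors $S_\la\bV$. Every constituent $S_{[\la]}$ of $S_\nu\bV$ has $\la\subset\nu$, and $S_{[\nu]}$ occurs once.
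\item The object $S_\la\bV$ is the injective envelope of $S_{[\la]}$.
\item Morphisms between tensor powers of $\bV$ have a basis given by contracting some disjoint pairs of factors and permuting the rest.
\end{enumerate}
So the functors $X\mapsto X(m)=\Hom(X,\bV^{\otimes m})^*$ are exact, and the $S_m$-modules $X(m)$, $m\geq0$, determine the class $[X]$ in the Grothendieck group of $\CC$. Exact functors on $\CC$ will be extended to direct limits without comment.

Define $\bg=\Sym^2\bV$ and $\bW\subset\Sym^2\bg$ as in Section \ref{sec:free}. Let $\CS^+(\bV)$ be the even part of $\Sym(\bV\otimes\C[t])$, with $\bV\otimes t^j$ in weight $j+1/2$. Put
\[
\bM_d=M(\bg^{\otimes d},\bW\otimes\bg^{\otimes d-2}).
\]
This is a graded $\La$-module whose graded pieces lie in $\CC$. Let $\Phi_d$ be its fibre at the origin, and $[\Phi_d](q)$ the graded class of that fibre.
\end{nolabel}

\begin{thm}\label{thm:stable}
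The module $\bM_d$ is flat over $\La$, and
\begin{equation}\label{eq:stable}
\sum_{d\geq0}\frac{q^{d^2}\,[\Phi_d](q^{-1})}{(q)_d}=[\CS^+(\bV)](q).
\end{equation}
\end{thm}

The rest of this section proves the theorem. Only even $m$ contribute, so we fix an even $m$.

\begin{nolabel}
Regard the $2d$ factors of $\bV^{\otimes2d}$ as half-edges, two at each of the vertices $1,\dots,d$. A \emph{diagram} $\sigma$ consists of $d-m/2$ disjoint ordered pairs of half-edges, called edges, and a numbering of the other half-edges by $1,\dots,m$. A \emph{loop} is an edge with both ends at one vertex. The group $B_d=S_2\wr S_d$ acts on diagrams, and acts on $P$ through $S_d$. We let $S_4$ permute the four half-edges at the vertices $1$ and $2$, and call $\sigma$ \emph{separated} if no edge has both ends among these four.

By exactness and Lemma \ref{lem:dual}, $\bM_d(m)$ and
\[
F_{d,m}=F\bigl(\bg^{\otimes d}(m),(\bW\otimes\bg^{\otimes d-2})(m)\bigr)
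\]
are dual to each other, with a shift of degree by $d(d-1)$. We claim that $F_{d,m}$ is the module of families $f_\sigma\in P$ such that
\begin{enumerate}[label=(\roman*)]
\item $f_\sigma$ changes sign when an edge is reversed;
\item $f_{g\sigma}=gf_\sigma$ for $g\in B_d$;
\item $f_{g\sigma}\equiv f_\sigma$ modulo $z_1-z_2$ for $g\in S_4$ and separated $\sigma$.
\end{enumerate}
Only (iii) needs explanation. Let $T\subset\bV^{\otimes4}$ be the traceless tensors. Diagrams that are not separated vanish on $T\otimes\bV^{\otimes2d-4}$. Conversely, since $\bV^{\otimes m}$ is injective, a morphism vanishing there factors through the contractions of the first four factors. So it is a combination of diagrams that are not separated. Now $T^{B_2}=T^{S_4}\oplus\bW$. Hence a $B_2$-invariant morphism kills $\bW\otimes\bV^{\otimes2d-4}$ exactly when its separated part is $S_4$-invariant.

Let $\tilde F_{d,m}$ be the module of families $\tilde f_\sigma\in P$ which are unchanged by reversal of edges, satisfy (ii), satisfy the congruence in (iii) for \emph{all} $\sigma$, and vanish on every diagram with a loop.
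\end{nolabel}

\begin{prop}\label{prop:twist}
Let $\pi_\sigma$ be the product of $z_a-z_b$ over the edges of $\sigma$, where the edge runs from vertex $a$ to vertex $b$. Then $\tilde f_\sigma=\pi_\sigma f_\sigma$ defines an $S_m$-equivariant isomorphism of $\La$-modules $F_{d,m}\to\tilde F_{d,m}$, which raises degree by $d-m/2$.
\end{prop}

\begin{proof}
Let $f\in F_{d,m}$. By (i) and (ii), $f_\sigma=0$ if $\sigma$ has a loop. So the map is injective. Modulo $z_1-z_2$ the polynomial $\pi_\sigma$ is constant on $S_4$-orbits, and it is zero if $\sigma$ is not separated. Hence $\tilde f\in\tilde F_{d,m}$.

Conversely let $\tilde f\in\tilde F_{d,m}$. If $\sigma$ has an edge between the vertices $1$ and $2$, then its $S_4$-orbit contains a diagram with a loop, so $z_1-z_2$ divides $\tilde f_\sigma$. If it has two such edges, then up to orientation $\sigma$ is fixed by an element of $B_d$ lying over $(12)$. So $\tilde f_\sigma$ is symmetric in $z_1,z_2$, and $(z_1-z_2)^2$ divides it. By (ii) the same holds for any pair of vertices. We may thus put $f_\sigma=\tilde f_\sigma/\pi_\sigma$ for loopless $\sigma$, and $f_\sigma=0$ otherwise. Conditions (i) and (ii) are clear. Condition (iii) holds because $\pi_\sigma$ is nonzero modulo $z_1-z_2$ for loopless separated $\sigma$.
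\end{proof}

\begin{prop}\label{prop:count}
Each $\tilde F_{d,m}$ is free over $\La$. There is an isomorphism of graded $S_m$-modules
\[
\bigoplus_d\tilde F_{d,m}\cong\C[t_1,\dots,t_m]\otimes\Sym Q,
\]
where $Q$ is a graded space with trivial action and Hilbert series $q^2/(q)_2$.
\end{prop}

\begin{proof}
Take $Y=\C^m\oplus\C^r$ as in Proposition \ref{prop:regular}. Let $(\cdot)^\natural$ denote the $O_r$-invariants of weight $(1,\dots,1)$ for the torus of $GL_m$. A diagram gives a tensor in $(Y^{\otimes2d})^\natural$, by placing $K$ on each edge and the $j$-th basis vector of $\C^m$ on the half-edge numbered $j$. By the fundamental theorems of invariant theory these tensors span. They form a basis, indexed by unoriented diagrams, when $r\geq2d$.

Evaluate a functional on $\bar\CA_d^\natural$ on these tensors as in \eqref{eq:model}. The relations $S_{(2,2)}Y$ say that the resulting family is $S_4$-invariant on $z_1=z_2$. The relation $K$ says that it vanishes on diagrams with a loop. Since $(\cdot)^\natural$ is exact, we obtain an inclusion
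\begin{equation}\label{eq:incl}
(\bar\CA_d^\natural)^*\subset\tilde F_{d,m},
\end{equation}
which is an equality for $r\geq2d$. The left side is a graded direct summand of the free module $\bar\CA_d^*$. This proves freeness.

By Proposition \ref{prop:regular}, $\bar\CA$ is isomorphic to $\CA/(K_0-1,K_1,K_2,\dots)$ as a $GL_m\times O_r$-module graded by order. Where $K\neq0$, the quotient map from $Y^*$ to the Veronese cone is an \'etale double cover, and forming arcs commutes with \'etale base change. So the last algebra is the even part of $J(\Sym Y)/(K_0-1,K_1,\dots)$.

The $O_r$-invariants of $J(\Sym\C^r)$ are generated by the inner products $\tau_{ij}=\tau_{ji}$, of order $i+j$. These satisfy no relation of order less than $r$, and $K_l=\sum_{i+j=l}\tau_{ij}$. Eliminating the $K_l$ leaves generators with Hilbert series $1/(q)_2-1/(1-q)=q^2/(q)_2$. The multilinear part of $J(\Sym\C^m)$ is $\C[t_1,\dots,t_m]$. Thus $\bar\CA^\natural$ has the asserted form in orders less than $r$.

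In a fixed order, the sum over $d$ of the left sides of \eqref{eq:incl} therefore has the same finite dimension for all large $r$. It contains any given summand of the right side once $r$ is large. So the two sums are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By the two propositions, every $F_{d,m}$ is free, and hence so is every $\bM_d(m)$. The functor $X\mapsto\bigoplus_mX(m)$ is exact and faithful, so $\bM_d$ is flat.

Applying $X\mapsto X(m)$ to the left side of \eqref{eq:stable} gives $\sum_dq^d\operatorname{ch}F_{d,m}$, where $\operatorname{ch}$ is the graded $S_m$-character. By Proposition \ref{prop:twist} this is $q^{m/2}\sum_d\operatorname{ch}\tilde F_{d,m}$. On the other side, fact c) gives
\[
\CS^+(\bV)(m)\cong\C[t]^{\otimes m}\otimes\Sym\bigl(\textstyle\bigwedge^2\C[t]\bigr),
\]
with $t^j$ in weight $j+1/2$. In this grading $\bigwedge^2\C[t]$ has Hilbert series $q^2/(q)_2$. Proposition \ref{prop:count} completes the proof.
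\end{proof}

\section{Passage to Finite Rank}\label{sec:finite}

\begin{nolabel}
Let $V$ have dimension $(2n|N)$ with $n\geq2$. Replacing $\bV$ by $V$ in tensor powers and diagrams defines a tensor functor $I\mapsto I(V)$ on the injective objects of $\CC$. For $X\in\CC$ with injective resolution $I^\bullet$, write $R^i\Gamma X=H^i(I^\bullet(V))$. A tensor product of injective resolutions is an injective resolution, so $R^\bullet\Gamma$ satisfies the K\"unneth formula.

We need a functorial resolution. The functor $X\mapsto\bigoplus_m(X(m)\otimes\bV^{\otimes m})^{S_m}$ is exact, its values are injective, and $X$ embeds naturally in its value. The cokernel is again exact in $X$, and the maximal size of the partitions among its constituents is smaller than that for $X$. Iterating and then evaluating at $V$ gives a bounded complex $C^\bullet(X)$, in nonnegative degrees, which is exact in $X$ and computes $R^\bullet\Gamma X$.
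\end{nolabel}

\begin{nolabel}\label{no:rule}
For an auxiliary vector space $E$, the contractions with $\omega$ make $\Sym(E\otimes V)\otimes\bigwedge^\bullet(\bigwedge^2E)$ into a Koszul cochain complex. The multiplicity space of $S_\la E$ in it is the dual Littlewood complex. For $\bV$ this is an injective resolution of $S_{[\la]}$, so for $V$ it computes $R^\bullet\Gamma S_{[\la]}$.

For $N=0$ its cohomology is given by the following rule of Sam, Snowden and Weyman \cite[Section 3]{SSW}. While the partition has $\ell>n$ rows, remove the border strip of $2(\ell-n-1)$ boxes that begins at the first box of the last row. If at some stage this strip does not exist, is empty, or does not leave a partition, then the complex is exact. Otherwise the cohomology is nonzero in exactly one degree, namely the sum of the numbers of columns occupied by the removed strips.
\end{nolabel}

\begin{lem}\label{lem:amp}
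Let $X\in\CC$ be a subquotient of a sum of copies of $\bg^{\otimes d}$. If $i\geq1$ and $R^i\Gamma X\neq0$, then $i\leq d-n$.
\end{lem}

\begin{proof}
We may take $X=S_{[\la]}$, where $\la$ has at most $d$ rows and at most $2d$ boxes.

Multiply the form on $V_{\bar1}$ by a parameter and let it tend to zero. By semicontinuity the cohomology in degree $i$ stays nonzero. In the limit the Koszul complex is that of $V_{\bar0}$ tensored with $\Sym(E\otimes V_{\bar1})$. After replacing $\la$ by a subpartition we may therefore assume $N=0$.

Suppose the rule removes $s$ strips and ends at $\mu$. Let the $j$-th strip occupy rows $\rho_j,\dots,\ell_j$ and $c_j$ columns. Then $c_j$ is the length of row $\rho_j$ just before the removal, and
\[
c_j=(\ell_j-n-1)-(n+1-\rho_j).
\]
We claim that $\rho_j\leq n+1$. If not, row $n+1$ has length at least $c_j\geq\ell_j-n$ after the $j$-th removal. Some later strip meets that row. The first one to do so, say the $j'$-th, has $c_{j'}\geq\ell_j-n$. But $\rho_{j'}\leq n+1$ gives $c_{j'}\leq\ell_{j'}-n-1<\ell_j-n$, a contradiction.

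If $s=1$ we get $i=c_1\leq d-n-1$. If $s\geq2$ then $c_1\geq2$, since otherwise the first removal would leave at most $n$ rows. Let $\rho=\min_j\rho_j$. The first $\rho-1$ rows are never touched and have length at least $c_1$, so $|\mu|\geq2(\rho-1)$. Hence
\[
i=\frac{|\la|-|\mu|}2-\sum_j(n+1-\rho_j)\leq d-(\rho-1)-(n+1-\rho)=d-n.\qedhere
\]
\end{proof}

\begin{nolabel}
By Theorem \ref{thm:stable} and exactness, the terms of $C^\bullet(\bM_d)$ are flat graded $\La$-modules. They are finitely generated, being submodules of $C^\bullet(\bg^{\otimes d})\otimes P$, so they are free. Put
\[
D_\bullet=\Hom_\La(C^\bullet(\bM_d),\La),\qquad H_d=H_0(D_\bullet).
\]
We write $(\cdot)^\vee$ for the $\La$-dual.
\end{nolabel}

\begin{prop}\label{prop:depth}
The complex $D_\bullet$ is a resolution of $H_d$. For every prime $\p\subset\La$ the module $(H_d)_\p$ is free or has depth at least $n-1$. In particular $H_d$ is torsion free, and it is reflexive if $n\geq3$.
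\end{prop}

\begin{proof}
Let $x$ be a closed point of $\operatorname{Spec}\La$, that is, a divisor on the line, with multiplicities $d_1,\dots,d_s$. \'Etale locally near $x$, the conditions defining $\bM_d$ involve only variables in the same cluster, so $\bM_d$ is the external tensor product of the $\bM_{d_j}$. The conditions are also invariant under translation. So the fibre of $\bM_d$ at $x$ is $\bigotimes_j\Phi_{d_j}$, and the fibre of $C^\bullet(\bM_d)$ computes $\bigotimes_jR^\bullet\Gamma\Phi_{d_j}$.

By Lemma \ref{lem:amp}, the localisation of $D_\bullet$ at $x$ is therefore homotopy equivalent to a complex of free modules in degrees $0,\dots,p(x)$, where $p(x)=\sum_j\max(d_j-n,0)$. The stratum containing $x$ has codimension $\sum_j(d_j-1)$. So if $x$ is a general closed point of the subvariety defined by $\p$, then
\begin{equation}\label{eq:length}
p(x)=0\qquad\text{or}\qquad p(x)\leq\hgt\p-(n-1).
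\end{equation}

The acyclicity lemma \cite{PS} says the following. A complex of finite free modules over a Noetherian local ring, of length at most the depth of the ring, has no higher homology if its higher homology has finite length. If $D_\bullet$ had higher homology, we could apply this at a minimal prime of the support and get a contradiction. So $D_\bullet$ is a resolution. The statement on depth now follows from \eqref{eq:length} and the Auslander--Buchsbaum formula. The last assertions are Serre's conditions $S_1$ and $S_2$.
\end{proof}

\begin{prop}\label{prop:chars}
The characters of $\CS^+(V)$ and $JR(V)$ with respect to weight are
\[
\chi_{\CS^+(V)}=\sum_dq^{d^2}\Hilb H_d,\qquad \chi_{JR(V)}=\sum_dq^{d^2}\Hilb H_d^{\vee\vee}.
\]
\end{prop}

\begin{proof}
The map $\epsilon[X]=\sum_i(-1)^i\dim R^i\Gamma X$, where $\dim$ is the total dimension, is additive. Since $D_\bullet$ resolves $H_d$, we have $\Hilb H_d=\epsilon[\Phi_d](q^{-1})/(q)_d$. The weight spaces of $\CS^+(\bV)$ are injective, and their values at $V$ are the weight spaces of $\CS^+(V)$. Applying $\epsilon$ to \eqref{eq:stable} gives the first formula.

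In each degree $\bM_d$ is the kernel of a map of injective objects, built from permutations and contractions. Hence
\[
H_d^\vee=R^0\Gamma\bM_d=M(\g^{\otimes d},W\otimes\g^{\otimes d-2}).
\]
By Lemma \ref{lem:dual} and \eqref{eq:model}, $\Hilb(JR(V))_d=q^{d(d-1)}\Hilb H_d^{\vee\vee}$. Passing from order to weight multiplies this by $q^d$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq3$. Every $H_d$ is reflexive by Proposition \ref{prop:depth}, so the two characters in Proposition \ref{prop:chars} are equal. Both surjections in \eqref{eq:surj} are then isomorphisms. This proves a).

Now let $n=2$ and $N=0$, so that $R(V)$ is the $C_2$-algebra by Lemma \ref{lem:surj}. Every $H_d$ is torsion free and so embeds in $H_d^{\vee\vee}$. By Proposition \ref{prop:chars} it suffices to show that $H_5$ is not reflexive.

The degree zero part of $\Phi_5$ is $\Sym^5\bg\cap(\bW\otimes\bg^{\otimes3})$. We have $\Sym^5\bg=\bigoplus_{|\nu|=5}S_{2\nu}\bV$, and only $\nu=(1^5)$ is killed by symmetrising four factors. So this part is $S_{[2,2,2,2,2]}$. The rule of \ref{no:rule} gives
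\[
(2,2,2,2,2)\longrightarrow(2,2,1,1)\longrightarrow(2,2),
\]
with strips occupying two columns and one column. Thus $R^3\Gamma\Phi_5\neq0$.

It follows that the fibre of $D_\bullet$ has homology in degree $3$ at every closed point of the small diagonal $z_1=\dots=z_5$, and hence at its generic point $\p$. So $(H_5)_\p$ has projective dimension at least $3$ over a regular local ring of dimension $4$. Its depth is at most $1$, and it is not reflexive. This proves b).
\end{proof}

\begin{nolabel}
Van Ekeren and Heluani construct a complex $A^\bullet(q)$ whose cohomology in degree $-1$ is the first chiral homology of the elliptic curve with parameter $q$. For a finitely strongly generated, quasiconformal, classically free vertex algebra, they identify $H^{-1}(A^\bullet(0))$ with the first Hochschild homology of the Zhu algebra \cite{vEH}. Together with the proof above, this gives the following.
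\end{nolabel}

\begin{cor}
Let $n\geq3$ and $L=L_{-1/2}(\mathfrak{sp}_{2n})$. Then $\gr L$ is the quotient of $J\Sym(\mathfrak{sp}_{2n})$ by the differential ideal generated by the irreducible summand of highest weight $2\varpi_2$ in $\Sym^2\mathfrak{sp}_{2n}$. Moreover $H^{-1}(A^\bullet(0))\cong\operatorname{HH}_1(\operatorname{Zhu}(L))$.
\end{cor}

\end{document}
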